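\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title{The topological conjugacy problem in holomorphic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 37F10; Secondary 37C15, 37F31, 37B10.}

\begin{abstract}
We study the classification of holomorphic maps of one variable up to topological conjugacy. For entire functions, we show that the conjugacy relation is complete analytic, hence not Borel, and that it is not classifiable by countable structures. For rational maps of degree $k+2$, we reduce to conjugacy the action of the automorphism group of the one-sided $k$-shift on its transitive points. It follows that rational maps of a fixed degree $d\geq5$ have no complete Borel numerical invariants, and that for $d\geq 6$ their conjugacy relation reduces to no treeable countable Borel equivalence relation.
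\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1962, Smale proposed to classify dynamical systems up to topological conjugacy \cite{Sm}. Holomorphic maps of one variable would seem to offer this program its best chance. Such a map is determined by any one of its germs, and much of its dynamics is governed by its singular orbits. Classification up to \emph{conformal} conjugacy is indeed fairly tame: the relation is induced by a Lie group action, so it is Borel and reduces to a relation with countable classes \cite{Ke92}.

In more flexible categories, descriptive set theory has shown the program to be impossible. Hjorth proved that conjugacy of homeomorphisms of the square is not classifiable by countable structures \cite{Hj}, and Peng recently proved the same for minimal homeomorphisms of the torus \cite{Pe}. Foreman and Gorodetski showed that $C^\infty$ diffeomorphisms have no complete numerical invariants in dimensions at least $2$, and that their conjugacy relation is not Borel in dimensions at least $5$; they have announced the latter in all dimensions \cite{FG}. As Gorodetski observes in \cite[\S1.1.1]{Bu}, that proof depends on $C^\infty$ surgery, and he asks whether complete invariants exist, and whether conjugacy is Borel, for real-analytic diffeomorphisms.

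We consider these two questions for holomorphic maps of the plane and the sphere. For entire functions, we answer both in the negative.

\begin{theoremA}
Topological conjugacy of entire functions is a complete analytic set of pairs. In particular, it is not Borel.
\end{theoremA}

\begin{theoremB}
Topological conjugacy of entire functions is not classifiable by countable structures.
\end{theoremB}

\noindent Theorem A excludes every Borel assignment of complete invariants whose equivalence is itself Borel. Theorem B excludes countable groups, graphs, trees and the like, taken up to isomorphism.

One might blame these results on the infinite dimension of the space of entire functions. But substantial complexity is already present in the finite-dimensional space $\Rat_d$ of rational maps of degree $d$. Write $\Sigma_k$ for the one-sided full shift on $k$ letters, $\Aut(\Sigma_k)$ for the group of its homeomorphisms which commute with the shift, and $X_k$ for the set of its points with dense forward orbit.

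\begin{theoremC}
For every $k\geq 2$ there is a Borel map $x\mapsto f_x$ from $X_k$ to $\Rat_{k+2}$ such that the following are equivalent for all $x,y\in X_k$:
\begin{enumerate}[label=\textup{\roman*.}]
\item $y\in\Aut(\Sigma_k)\cdot x$;
\item $f_x$ and $f_y$ are quasiconformally conjugate;
\item $f_x$ and $f_y$ are topologically conjugate.
\end{enumerate}
\end{theoremC}

\begin{theoremD}
For $d\geq5$, neither topological nor quasiconformal conjugacy on $\Rat_d$ is Borel reducible to a hyperfinite equivalence relation. In particular, neither has complete Borel numerical invariants. For $d\geq 6$, neither is Borel reducible to a treeable countable Borel equivalence relation.
\end{theoremD}

We know of no earlier results of the type of Theorems A and B for entire functions. The closest antecedents of Theorem D are the studies of polynomials with disconnected Julia sets by Branner and Hubbard \cite{BH} and by DeMarco and Pilgrim \cite{DP}. There, conjugacy classes are described by the orbits of a twisting monodromy, which may be infinite. That monodromy is an action of some $\Z^N$, however, and Borel actions of these groups are hyperfinite. The device of locating complexity in a group of changes of marking also appears in Bergfalk and Smythe's proof that finitely generated Kleinian groups have no complete numerical invariants \cite{BS}.

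Let us describe the proofs and their debts. For Theorems A and B, we store information in the positions of infinitely many critical values in an attracting basin. If every conjugacy had to match the critical points in a prescribed way, the resulting relation would be Borel. The main step is therefore to build a map whose self-conjugacies rotate infinitely many rings of critical points independently. The twisting this requires is absorbed by multiply connected wandering domains, of the kind discovered by Baker \cite{Ba}. We produce these by interpolating between power maps, following Kisaka and Shishikura \cite{KS} (see also \cite{BL}), and we obtain the rotations by the pullback argument of Sullivan and Thurston. The rotations form an abelian group. That abelian groups can nonetheless detect ill-founded trees, through inverse systems of cosets, is an idea found in \cite{So}.

For Theorem C, we attach to a hyperbolic map with Cantor Julia set an extra critical point whose value has itinerary $x$. We then apply theorems of Blanchard, Devaney and Keen \cite{BDK} and of McMullen and Sullivan \cite{MS}.

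\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:family} constructs a family of entire functions; its outcome is Proposition \ref{prop:main}, from which Section \ref{sec:entire} deduces Theorems A and B. Section \ref{sec:rational} proves Theorems C and D and can be read independently of the two before it. Section \ref{sec:questions} collects some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant descriptive set theory}\label{sub:dst}
Our references are \cite{Ke,Hj}. An equivalence relation $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $r$ with $x\,E\,y\Leftrightarrow r(x)\,E'\,r(y)$. It is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable graphs. An analytic set is \emph{complete} if every analytic set is a preimage of it under a Borel map.

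We give the entire functions the Polish topology of locally uniform convergence. We write $f\sim g$ if $h\circ f=g\circ h$ for some homeomorphism $h$ of $\C$; this relation is analytic. The conjugacies we construct preserve orientation, so our results hold whether or not this is required.

\begin{itemize}
\item The set of trees on $\N$ with an infinite branch is complete analytic \cite[27.1]{Ke}.
\item The orbit relation of a turbulent action is not classifiable by countable structures \cite[Cor.~3.19]{Hj}.
\end{itemize}

A Borel equivalence relation with countable classes is \emph{hyperfinite} if it is an increasing union of Borel relations with finite classes. It is \emph{treeable} if its classes are the components of an acyclic Borel graph.

\begin{itemize}
\item Among countable Borel equivalence relations, both properties pass to subrelations and pass downward under Borel reductions. A countable group with a free, probability-preserving, almost everywhere hyperfinite action is amenable \cite{JKL}.
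\item If a probability-preserving relation is generated by finitely many hyperfinite subrelations whose intersection has infinite classes, then it has cost $1$. A treeable relation of cost $1$ is hyperfinite almost everywhere \cite{Ga,KM}.
\end{itemize}

\subsection{Quasiconformal maps and plane topology}\label{sub:qc}
See \cite{AIM,BF} for the first three items and \cite[Ch.~13]{Mo} for the last.
\begin{itemize}
\item Every Beltrami coefficient $\nu$ with $\|\nu\|_\infty<1$ is the dilatation of a unique quasiconformal homeomorphism of $\C$ fixing $0$ and $1$. If $\nu_i\to\nu$ almost everywhere and $\sup_i\|\nu_i\|_\infty<1$, then the corresponding homeomorphisms converge locally uniformly.
\item The $K$-quasiconformal homeomorphisms of $\C$ fixing two given points form a compact family.
\item A $K$-quasiregular covering of annuli of degree $n$ changes the modulus by a factor of at most $Kn$. In a bounded region, a sequence of disjoint nested annuli with moduli bounded below shrinks to a point. An annulus of modulus $M$ whose essential loops all have spherical length at least $\lambda$ has spherical area at least $M\lambda^2$.
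\item A homeomorphism between compact totally disconnected subsets of the interior of a closed disc extends to a homeomorphism of the disc which is the identity on the boundary.
\end{itemize}

\section{A parameter space of entire functions}\label{sec:family}

\subsection{The model map}
The polynomial $g(w)=w(1-w)^4$ has a critical point of local degree $4$ at $1$, with value $0$, and a simple critical point at $1/5$. For large $L$, put
\[
G(w)=w\ \text{ if } |w|\leq 1/L,\qquad G(w)=g(w)\ \text{ if } 2/L\leq|w|\leq L/2,\qquad G(w)=w^5\ \text{ if } |w|\geq L,
\]
and interpolate on the two remaining annuli by rescaled copies of a fixed smooth radial cutoff. After rescaling, the interpolations converge in $C^1$ to $w$ and to $w^5$ as $L\to\infty$. We may therefore fix $L$ so that $G$ is a quasiregular branched covering of degree $5$ with the same critical points as $g$.

By counting degrees, $G$ maps $\{|w|\leq L\}$ onto $\{|w|\leq L^5\}$. Likewise, the preimage of $\{|w|\leq 1/L\}$ consists of that disc and a small closed Jordan disc $Y$ about $1$, on which $G=g$. Let $Y^-=\{w\in Y:|G(w)|\leq L^{-2}\}$.

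Set $\ell=\log L$ and $m_k=5^k$. Define numbers $\rho_k$, for $k\geq1$, and a piecewise affine homeomorphism $\Phi$ of $\R$ recursively, as follows. Let $\rho_1=5\ell$ and let $\Phi(x)=5x$ for $x\leq\rho_1$. Then let
\[
\rho_{k+1}=\Phi(\rho_k)+3\ell m_{k+1},
\]
and let $\Phi$ have slope $m_{k+1}$ on $[\rho_k,\rho_{k+1}]$. Note that $\Phi(x)\geq5x$, and that $\rho_{k+1}=\Phi(\rho_k+3\ell)$. Put
\[
C_k=[\rho_k-\ell,\rho_k+\ell]\quad\text{and}\quad I_k=[\rho_k-2\ell,\rho_k+2\ell].
\]

\begin{lemma}\label{lem:intervals}
The intervals $\Phi^n(I_k)$, for $n\geq0$ and $k\geq1$, form a pairwise disjoint, locally finite family in $[3\ell,\infty)$.
\end{lemma}

\begin{proof}
Let $J_k=[\rho_k-2\ell,\rho_k+4\ell]$. Since $\Phi^{-1}(\rho_{k+1})=\rho_k+3\ell$ and $\Phi^{-1}$ contracts by a factor of at least $5$, we have $\Phi^{-1}(J_{k+1})\subseteq J_k\setminus I_k$. The intervals $\Phi^{1-k}(I_k)$ are thus pairwise disjoint subsets of $J_1=[3\ell,9\ell]$. As $\Phi(J_1)\subseteq[15\ell,\infty)$, the forward images of $J_1$ are pairwise disjoint and tend to infinity.
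\end{proof}

With the convention $\rho_0=-\infty$, define $F\colon\C\to\C$ by
\[
F(z)=e^{\Phi(\rho_k)}\,G\bigl((e^{-\rho_k}z)^{m_k}\bigr)\qquad\text{for }\rho_{k-1}+\ell\leq\log|z|\leq\rho_{k+1}-\ell.
\]
These formulas agree on their overlaps, since they give
\begin{equation}\label{eq:power}
F(e^{x+iy})=e^{\Phi(x)+i\Phi'(x)y}\qquad\text{whenever } x\notin\textstyle\bigcup_k \operatorname{int}C_k.
\end{equation}
In particular, $F(z)=z^5$ near the closure of the unit disc $\D$.

For $I\subseteq\R$, write $\mathcal A(I)=\{z:\log|z|\in I\}$, and let
\[
Z=\bigcup_{k\geq 1}\mathcal A(I_k),\qquad W=\bigcup_{n,k\geq1}\mathcal A(\Phi^n(I_k)).
\]
By Lemma \ref{lem:intervals}, the sets $Z$, $W$ and $\overline\D$ are closed and pairwise disjoint. Moreover $F(W)\subseteq W$, and $F$ is holomorphic near $W$.

The preimage of $Y$ under $z\mapsto w=(e^{-\rho_k}z)^{m_k}$ consists of $m_k$ discs in $\mathcal A(C_k)$, which we call \emph{islands}. For $j\in\Z/m_k$, let $Y_{k,j}$ be the island containing $e^{\rho_k+2\pi ij/m_k}$, and let $Y_{k,j}^-$ be its subdisc lying over $Y^-$. On each island $F=\zeta^4$, where
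\[
\zeta=e^{\Phi(\rho_k)/4}(w-1)w^{1/4}
\]
maps the island conformally onto a round disc of radius greater than $1$. Let $U_{k,j}\subseteq Y_{k,j}$ be the set where $|\zeta|<1$. The following properties are read off from those of $G$.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $F$ maps $Z\setminus\bigcup Y^-_{k,j}$ into $W$, and it maps $\mathcal A(C_k)\setminus\bigcup_j \operatorname{int}Y_{k,j}$ into $\mathcal A(\Phi(C_k))$.
\item\label{F2} $F^{-1}(\D)$ is the disjoint union of $\D$ and the discs $U_{k,j}$.
\item\label{F3} The critical values of $F$ are $0$ and a sequence in $W$ tending to infinity, and $F$ is a covering over their complement. Indeed, $|F|\to\infty$ along the circles $\log|z|=\rho_k+\ell$, so preimages of bounded sets have bounded components.
\item\label{F4} The iterates of $F$ are uniformly quasiregular, because every point at which $F$ is not holomorphic is mapped into $W$.
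\end{enumerate}

\subsection{Self-conjugacies of the model}
Let $\Theta=\prod_{k\geq1}\Z/m_k$.

\begin{lemma}\label{lem:rotate}
For every $\theta\in\Theta$ there is a quasiconformal homeomorphism $\gamma$ of $\C$ which commutes with $F$, is the identity on $\D$, and agrees on each $U_{k,j}$ with the rotation $z\mapsto e^{2\pi i\theta_k/m_k}z$.
\end{lemma}

\begin{proof}
Since $4$ is invertible modulo $m_k$, we may represent $\theta_k$ by a multiple of $4$ in $[0,4m_k)$. Let $\beta\colon\R\to\R$ be the continuous function which equals $2\pi\theta_k/m_k$ on $C_k$, vanishes off $\bigcup_kI_k$, and is affine on each component of $I_k\setminus C_k$. Call these components \emph{flanks}. Define a Lipschitz function $\alpha$ by requiring that $\alpha(0)=0$, that
\[
\alpha'(\Phi^n(x))=\beta'(x)\qquad\text{for $n\geq1$ and $x$ in a flank,}
\]
and that $\alpha'=0$ elsewhere. Both functions have slope at most $8\pi/\ell$.

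On a flank of $I_k$, the map $\Phi^n$ is affine and its slope is a multiple of $m_k$. The increment of $\alpha$ across the image is thus a multiple of $2\pi\theta_k$. Hence
\begin{equation}\label{eq:eight}
\alpha\in8\pi\Z\quad\text{outside the images of the flanks under }\Phi,\Phi^2,\dots.
\end{equation}
Moreover,
\begin{equation}\label{eq:angles}
\alpha(\Phi(x))\equiv\Phi'(x)\bigl(\alpha(x)+\beta(x)\bigr)\pmod{2\pi}\qquad\text{for }x\notin\textstyle\bigcup_kC_k.
\end{equation}
To see this, note that on each component of $\R\setminus\bigcup_kC_k$ the two sides have the same derivative. By \eqref{eq:eight}, both lie in $2\pi\Z$ at points outside all the intervals of Lemma \ref{lem:intervals}.

Write $\tw_\alpha(e^{x+iy})=e^{x+i(y+\alpha(x))}$, and similarly for $\beta$. The map $\tau=\tw_\alpha$ is quasiconformal. By \eqref{eq:eight}, it is the identity off $W$ and on each $\mathcal A(\Phi(C_k))$. Let $\tau'$ be the identity off the islands, and be given on each island by
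\[
\zeta\mapsto\zeta\exp\bigl(\tfrac i4\,\alpha(\log|\zeta|^4)\bigr).
\]
By \eqref{eq:eight} and \ref{F1}, this is the identity on the boundary of the island. It is also the identity on $U_{k,j}$.

Put $\kappa_0=\tw_\beta\circ\tau'$. We claim that
\begin{equation}\label{eq:lift}
F\circ\tau\circ\kappa_0=\tau\circ F.
\end{equation}
Off the annuli $\mathcal A(C_k)$, this follows from \eqref{eq:power} and \eqref{eq:angles}. On $\mathcal A(C_k)$ we have $\tau=\mathrm{id}$ and $F\circ\tw_\beta=F$, so the left side is $F\circ\tau'$. This equals $\tau\circ F$ on the islands by the definition of $\tau'$, and off the islands by \ref{F1}.

Scaling $\beta$ and applying the Alexander trick in each island gives an isotopy from the identity to $\kappa_0$, supported in $Z$. By \ref{F3}, the forward orbits of the critical values lie in $W\cup\{0\}$, so no set $F^{-n}(Z)$ contains a critical value. We may therefore lift the isotopy through $F$ repeatedly, starting each lift at the identity. This gives homeomorphisms $\kappa_n$, supported in $F^{-n}(Z)$, with $F\circ\kappa_{n+1}=\kappa_n\circ F$.

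Let $h_0=\tau$ and $h_{n+1}=h_n\circ\kappa_n$. By \eqref{eq:lift} and induction,
\[
F\circ h_{n+1}=h_n\circ F,\qquad\text{and hence}\qquad F^n\circ h_n=\tau\circ F^n.
\]
By \ref{F4}, the $h_n$ are uniformly quasiconformal. They fix $\D$ pointwise, so they lie in a compact family. If the orbit of $z$ meets $Z$ only finitely often, then $h_n(z)$ is eventually constant.

\begin{claim}
The points whose orbits meet $Z$ only finitely often are dense.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that the orbit of $z$ meets $Z$ at times $n_1<n_2<\cdots$. This orbit never enters $W$, so by \ref{F1} there are islands $Y_i$ with $F^{n_i}(z)\in Y_i^-$. Let $V_i$ be the component of $F^{-n_i}(\operatorname{int}Y_i)$ containing $z$. It is bounded, and by \ref{F3} the map $F^{n_i}$ takes it homeomorphically onto $\operatorname{int}Y_i$.

Let $A_i\subseteq V_i$ be the annulus corresponding to $\operatorname{int}Y_i\setminus Y_i^-$. By \ref{F4}, the moduli of the $A_i$ are bounded below. Points of $A_i$ lie in $W$ at all times after $n_i$, whereas points of $V_{i+1}$ lie in $Z$ at time $n_{i+1}$. So the connected set $V_{i+1}$ misses $A_i$, and is enclosed by it. The annuli $A_i$ are therefore disjoint and nested, and they shrink to $z$. The orbits of their points meet $Z$ only finitely often.
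\end{proof}

It follows that $h_n$ converges to a quasiconformal homeomorphism $\gamma$, which commutes with $F$ and fixes $\D$ pointwise. On $U_{k,j}$, every $\kappa_n$ with $n\geq1$ is the identity. There, $\gamma=h_1=\tw_\beta$ is the required rotation.
\end{proof}

\subsection{Prescribing critical values}
We first modify $F$ inside $F^{-1}(\D)$. Let $T=\{|z|\leq1/32\}$, let $p=1/64$, and let $A(z)=p+(z-p)/10$. Then $A(T)\subseteq\operatorname{int}T\setminus\{0\}$. Choose diffeomorphisms $\chi$ and $\chi_1$ of $\C$, compactly supported in $\{|z|<1/2\}$ and $\{|z|<1/6\}$ respectively, so that $\chi|_T$ is a branch of $A^{1/5}$ and $\chi_1(0)=1/8$. Define
\[
F_*=\chi(z)^5\ \text{ on }\D,\qquad F_*=\chi_1(\zeta^2)^2\ \text{ on each }U_{k,j},\qquad F_*=F\ \text{ elsewhere}.
\]
Then $F_*=A$ on $T$, and the fixed point $p$ attracts all of $F^{-1}(\D)$. The disc $\D$ contains one critical point, of local degree $5$, with value $0$. Each $U_{k,j}$ contains three simple critical points, with values $p$, $0$ and $0$. All other critical points are simple and escape to infinity through $W$.

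Let $r=1/1000$, and let $\Delta\subseteq\Delta^+$ be the closed discs about $0$ of radii $r$ and $2r$. The discs $A^n(\Delta^+)$, for $n\geq0$, are pairwise disjoint and omit $p$. The set $F_*^{-1}(\Delta)$ consists of one disc $D_0\subseteq\D$ and two discs $D_{k,j,1}$ and $D_{k,j,2}$ in each $U_{k,j}$. We label these two in the same way, with respect to the coordinate $\zeta$, on all islands.

Let $S$ be the set of all these indices $(k,j,e)$. The group $\Theta$ acts on $S$ by $\theta(k,j,e)=(k,j+\theta_k,e)$. Our parameter space is
\[
Q=\{z:|z|\leq r/2\}^S,
\]
with the product topology. For $|u|\leq r/2$, the map $\mu_u(z)=z+u(1-|z|/r)$ is a $3$-quasiconformal homeomorphism of $\Delta$ which fixes $\partial\Delta$ pointwise and sends $0$ to $u$. For $q\in Q$, let
\[
F_q=\mu_{q(s)}\circ F_*\ \text{ on }D_s\text{ for each }s\in S,\qquad F_q=F_*\ \text{ elsewhere}.
\]
Thus the critical point in $D_s$ now has value $q(s)$.

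Every point at which $F_q$ is not holomorphic is mapped into $W\cup\operatorname{int}T$, a forward invariant set on which $F_q$ is holomorphic. So at almost every $z$, the complex dilatation of $F_q^n$ is eventually equal to some $\nu_q(z)$. The coefficient $\nu_q$ is $F_q$-invariant, and its norm is bounded away from $1$ independently of $q$. If $\varphi_q$ is the corresponding normalized quasiconformal map, then
\[
f_q=\varphi_q\circ F_q\circ\varphi_q^{-1}
\]
is a transcendental entire function. For almost every $z$, the value $\nu_q(z)$ depends on at most one coordinate of $q$, and does so continuously. Hence $q\mapsto f_q$ is continuous.

Let $\Pi(q)$ denote the set of all the unordered pairs $\{q(k,j,1),q(k,j,2)\}$.

\begin{proposition}\label{prop:main}
Let $q,q'\in Q$.
\begin{enumerate}[label=\textup{\arabic*.}]
\item Suppose that $\theta\in\Theta$, that $\psi$ is a homeomorphism of $\Delta$ fixing $\partial\Delta\cup\{0\}$ pointwise, and that $q'(\theta s)=\psi(q(s))$ for all $s\in S$. Then $f_q\sim f_{q'}$.
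\item If $f_q\sim f_{q'}$, then some homeomorphism of $\C$ fixing $0$ carries $\Pi(q)$ onto $\Pi(q')$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we may replace $f_q$ and $f_{q'}$ by $F_q$ and $F_{q'}$.

For (1), note that the map $\gamma$ of Lemma \ref{lem:rotate} preserves the coordinate $\zeta$ on the discs $U_{k,j}$. By \ref{F2}, it conjugates $F_q$ to $F_{q''}$, where $q''(\theta s)=q(s)$. So we may assume that $\theta=0$.

Let $\mathcal D$ be the family of all components of the sets $F_*^{-n}(A^i(\Delta))$, for $n,i\geq0$. The only critical value of $F_*$ whose orbit meets $\bigcup_iA^i(\Delta^+)$ is $0$, and $A^i(\Delta)$ is a component of $F_*^{-1}(A^{i+1}(\Delta))$. So the members of $\mathcal D$ are pairwise disjoint closed Jordan discs. Each is mapped by $F_*$ onto another, and homeomorphically unless it is $D_0$ or some $D_s$.

The same holds with $\Delta^+$ in place of $\Delta$, which gives pairwise disjoint discs $D^+\supseteq D$ for $D\in\mathcal D$. Some iterate of $F_*$ maps $D^+\setminus D$ onto an affine copy of $\Delta^+\setminus\Delta$, as a covering of degree at most $5$. These iterates are uniformly quasiregular, so the annuli $D^+\setminus D$ have moduli bounded below. For $D\neq\Delta$, an essential loop in $D^+\setminus D$ separates $D$ from $\Delta$. Its spherical length is thus at least the smaller of their spherical diameters. Since the annuli are disjoint, comparing areas shows that for each $\varepsilon>0$ only finitely many $D\in\mathcal D$ have spherical diameter greater than $\varepsilon$.

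We now define homeomorphisms $h_D$ of the discs $D\in\mathcal D$, each the identity on $\partial D$, such that
\[
F_{q'}\circ h_D=h_{F_*(D)}\circ F_q.
\]
On $A^i(\Delta)$, take $A^i\circ\psi\circ A^{-i}$. For any other $D$, proceed by induction on the time it takes to reach one of these discs. If $F_*$ is injective on $D$, then the equation determines $h_D$. Otherwise $D$ is $D_0$ or $D_s$. Then $F_{q'}$ and $\psi\circ F_q$ are branched coverings $D\to\Delta$ which agree on $\partial D$ and have one critical point each. Their critical values coincide, since $0=\psi(0)$ and $q'(s)=\psi(q(s))$. So they differ by a homeomorphism $h_D$ as required.

Let $h$ equal $h_D$ on each $D$ and be the identity elsewhere. As the diameters of the discs tend to $0$, the map $h$ is a homeomorphism. The complement of $\bigcup\mathcal D$ is forward invariant, and $F_q=F_{q'}$ on it. Hence $F_{q'}\circ h=h\circ F_q$.

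For (2), let $h$ conjugate $F_q$ to $F_{q'}$. Each map has exactly one point of local degree $5$, and its image is $0$. So $h(0)=0$, and by following the orbit of $0$ we get $h(p)=p$. Thus $h$ takes components of the basin of $p$ for $F_q$ to those for $F_{q'}$. The discs $\D$ and $U_{k,j}$ are such components, because their boundaries map to the invariant unit circle. The $U_{k,j}$ are precisely the components which contain a simple critical point, so $h$ permutes them. Finally, the values other than $p$ of the critical points of $F_q$ in $U_{k,j}$ are $q(k,j,1)$ and $q(k,j,2)$.
\end{proof}

\section{The conjugacy problem for entire functions}\label{sec:entire}

\subsection{Classification by countable structures}
Let $\mathbb T$ be the unit circle. The group of sequences in $\mathbb T$ which converge to $1$ is Polish in the uniform metric, and it acts on $\mathbb T^\N$ by multiplication. The orbits are dense and meager. Within a product of open arcs, any finitely many coordinates can be changed at will by arbitrarily small steps, so local orbits are somewhere dense. The action is therefore turbulent.

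\begin{proof}[Proof of Theorem B]
We reduce the orbit relation of this action to $\sim$. Fix a dense sequence $(u_n)$ in $\mathbb T$, and radii $r/2=r_0>r_1>\cdots$ tending to $r/4$. For $x\in\mathbb T^\N$, put
\[
z_{2n}(x)=r_{2n}u_n,\qquad z_{2n+1}(x)=r_{2n+1}x_n.
\]
Enumerate the islands by $\N$, and let $q_x\in Q$ assign to the $n$th island the values $z_n(x)$ and $z_{n+1}(x)$. The map $x\mapsto f_{q_x}$ is continuous.

Suppose that $y_n=e^{i\omega_n}x_n$ with $\omega_n\to0$. Choose a continuous function $\omega$ on $[0,r]$ with $\omega(r_{2n+1})=\omega_n$ and $\omega(r_{2n})=\omega(r)=0$. Then $\psi(z)=e^{i\omega(|z|)}z$ sends each $z_n(x)$ to $z_n(y)$, so $f_{q_x}\sim f_{q_y}$ by Proposition \ref{prop:main}(1).

Conversely, suppose that $f_{q_x}\sim f_{q_y}$, and take $h$ as in Proposition \ref{prop:main}(2). The sets $\Pi(q_x)$ and $\Pi(q_y)$ are the edge sets of one-way infinite paths, so $h(z_n(x))=z_n(y)$ for all $n$. In particular $h$ fixes the points $r_{2n}u_n$, and hence every point of the circle $|z|=r/4$. By uniform continuity, $z_n(y)-z_n(x)\to0$. That is, $y_n/x_n\to1$.
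\end{proof}

\subsection{Complete analyticity}
We now use the rotations. The point is that a large cyclic group can imitate a free abelian group of large rank, with errors occurring only far from the origin.

\begin{proof}[Proof of Theorem A]
Given a nonempty tree $\mathsf T$ on $\N$, form the forest
\[
R=\{0^\frown t:t\in\mathsf T\}\cup\{m^\frown t:m\geq1,\ t\in\N^{\leq m}\}.
\]
Let $H_n$ be the free abelian group on the nodes of $R$ of length $n+1$. Let $\pi\colon H_{n+1}\to H_n$ be the homomorphism which sends each node to its parent. We regard the disjoint union $H=\bigsqcup_nH_n$ as a forest, with roots $H_0$ and edges $\{v,\pi v\}$. A \emph{thread} is a sequence of elements $a_n\in H_n$ with $\pi a_{n+1}=a_n$. Equivalently, it is an infinite simple path in $H$ which starts at a root.

Let $\mathbf 0$ be the zero of $H_0$, and let $\mathbf 1\in H_0$ be the node $\langle0\rangle$. A thread always starts at $\mathbf0$. A thread starts at $\mathbf1$ if and only if $\mathsf T$ has an infinite branch. Indeed, a branch gives a thread, and in any thread a node with nonzero coefficient has a child with nonzero coefficient.

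For each $n$ we fix a basis of $H_{n+1}$ in two parts. Let $b_1,b_2,\dots$ list the first children of those nodes of length $n+1$ which have children. Let $b_1',b_2',\dots$ list the differences between the other nodes of length $n+2$ and their first siblings. Both lists are infinite. The map $\pi$ kills each $b_i'$ and sends the $b_i$ to distinct nodes.

Fix an injection of the countable set $\bigsqcup_n\Z^{(\N^{n+1})}$ onto a sequence in the interval $(0,r/4)$ which converges to $0$. Identify $H$ with its image. Then $X=H\cup\{0\}$ is compact, and the points of $H$ are isolated in $X$.

Fix also a function $t\mapsto n(t)$ on the positive integers which takes each value in $\N$ infinitely often. Suppose that $k=2t^2$, and put $B=5^t$, so that $m_k=B^{2t}$. Each $j\in\Z/m_k$ has a unique expansion $j=\sum_{i=1}^{2t}d_iB^{i-1}$ with integer digits $|d_i|<B/2$. Put
\[
v_k(j)=\sum_{i=1}^td_ib_i+\sum_{i=1}^td_{t+i}b'_i\in H_{n(t)+1}.
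\]
For $o\in\{\mathbf0,\mathbf1\}$, define $\bar q_o\colon S\to H$ by
\[
\bigl(\bar q_o(k,j,1),\bar q_o(k,j,2)\bigr)=
\begin{cases}
(v_k(j),\pi v_k(j))&\text{if $k$ has the form }2t^2,\\
(o,o)&\text{otherwise.}
\end{cases}
\]
Finally, fix distinct numbers $\varepsilon_s\in(0,r/4)$, for $s\in S$, which tend to $0$, and let
\[
q_o(s)=\bar q_o(s)+i\varepsilon_s.
\]
The map $\mathsf T\mapsto(f_{q_{\mathbf0}},f_{q_{\mathbf1}})$ is Borel. It remains to show that $f_{q_{\mathbf0}}\sim f_{q_{\mathbf1}}$ if and only if a thread starts at $\mathbf1$.

Suppose first that $f_{q_{\mathbf0}}\sim f_{q_{\mathbf1}}$, and take $h$ as in Proposition \ref{prop:main}(2). Consider the Hausdorff limits of sequences of distinct members of $\Pi(q_o)$. Those which omit $0$ are exactly the edges of $H$ and the singleton $\{o\}$. Indeed, each of these sets is the value of $\bar q_o$ on infinitely many islands, no other set is such a value, and $H$ accumulates only at $0$. Since $h(0)=0$, it follows that $h$ maps edges to edges and $\mathbf0$ to $\mathbf1$. So it maps a thread starting at $\mathbf0$ to a thread starting at $\mathbf1$.

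Suppose conversely that $(a_n)$ is a thread with $a_0=\mathbf1$. Define a homeomorphism $\psi_0$ of $X$ by $\psi_0(0)=0$ and $\psi_0(v)=v+a_n$ for $v\in H_n$. If $k=2t^2$ and $a_{n(t)+1}$ lies in the range of $v_k$, let $\theta_k$ be its preimage. Otherwise let $\theta_k=0$.

\begin{claim}
$\bar q_{\mathbf1}(\theta s)-\psi_0(\bar q_{\mathbf0}(s))\to0$ in $\C$ as $s$ leaves every finite subset of $S$.
\end{claim}

\begin{proof}[Proof of Claim]
If $k$ is not of the form $2t^2$, then both terms equal $\mathbf1$. Every neighborhood of $0$ contains all but finitely many of the $H_n$. So we may fix $n$ and let $t\to\infty$ with $n(t)=n$.

For large $t$ we have $v_k(\theta_k)=a_{n+1}$, and the digits of $\theta_k$ are bounded in absolute value by some $M$ which does not depend on $t$. Given $j$, let $v=v_k(j)$ and $v'=v_k(j+\theta_k)$. We must compare $v'$ with $v+a_{n+1}$, and $\pi v'$ with $\pi v+a_n$. If adding $\theta_k$ to $j$ produces no carry, then both are equalities.

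Otherwise, let the first carry occur at position $i$. Then the $i$th digits of $j$ and of $j+\theta_k$ both exceed $B/2-M$ in absolute value. So each of $v'$ and $v+a_{n+1}$ has a coordinate of absolute value at least $B/2-2M$. As $t\to\infty$, such elements leave every finite subset of $H_{n+1}$, and so tend to $0$ in $X$, uniformly in $j$. If $i\leq t$, then the same applies to $\pi v'$ and $\pi v+a_n$. If $i>t$, then the first $t$ digits are added without carries, and $\pi v'=\pi v+a_n$.
\end{proof}

By the Claim, $\psi_0$ and the assignment $q_{\mathbf0}(s)\mapsto q_{\mathbf1}(\theta s)$ together define a homeomorphism from $X\cup q_{\mathbf0}[S]$ to $X\cup q_{\mathbf1}[S]$. These are countable compact subsets of the interior of $\Delta$. So the homeomorphism extends to a homeomorphism $\psi$ of $\Delta$ which is the identity on $\partial\Delta$. Proposition \ref{prop:main}(1) now gives $f_{q_{\mathbf0}}\sim f_{q_{\mathbf1}}$.
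\end{proof}

\section{The conjugacy problem for rational maps}\label{sec:rational}

The notation of Sections \ref{sec:family} and \ref{sec:entire} is no longer in force. We use the standard stability of expanding sets. Under a small holomorphic perturbation, a compact invariant expanding set persists through a unique conjugacy close to the inclusion, and this conjugacy depends holomorphically on the parameters. In particular, Julia sets of hyperbolic maps move holomorphically \cite{MSS}. We also use the following two theorems.

\begin{theorem}[Blanchard--Devaney--Keen \cite{BDK}]\label{thm:BDK}
Let $\mathcal S_k$ be the space of monic centered polynomials of degree $k$ all of whose critical points escape to infinity. Fix $P_0\in\mathcal S_k$ and a conjugacy between $\Sigma_k$ and the Julia set $J(P_0)$. Then the monodromy $\pi_1(\mathcal S_k,P_0)\to\Aut(\Sigma_k)$ of the motion of the Julia set is surjective.
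\end{theorem}

\begin{theorem}[McMullen--Sullivan {\cite[\S7]{MS}}]\label{thm:MS}
Let $(f_\lambda)$ be a holomorphic family of rational maps. Suppose that near $\lambda_0$ the distinct critical points are given by holomorphic functions $c_i(\lambda)$, and that the set of relations $f_\lambda^m(c_i)=f_\lambda^n(c_j)$ which hold is independent of $\lambda$. Then all $f_\lambda$ with $\lambda$ near $\lambda_0$ are quasiconformally conjugate.
\end{theorem}

\subsection{Adding a critical point}
Fix $k\geq2$. Let $\mathcal U$ be the set of pairs $w=(R,a)\in\Rat_k\times\C$ such that:
\begin{itemize}
\item $R$ has an attracting fixed point whose basin contains $a$, $\infty$, and all critical points of $R$;
\item $R(a)\neq\infty$, and $a$ is not in the closure of the forward orbits of $R(a)$ and of the critical values of $R$.
\end{itemize}
This set is open. Each such $R$ is hyperbolic, with $J(R)\subseteq\C$. The points $a$ with $(P_0,a)\in\mathcal U$ form a connected set, namely the basin of infinity with a closed countable set removed. Let $\mathcal U_0$ be the component of $\mathcal U$ which contains these pairs.

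The monodromy $\pi_1(\mathcal U_0)\to\Aut(\Sigma_k)$ of the Julia sets is surjective. To see this, take a polygonal loop $(P_s)$ in $\mathcal S_k$ based at $P_0$. The forward orbits of its critical values sweep out a set of area zero. For any large $a$ outside this set, $(P_s,a)$ is a loop in $\mathcal U_0$, so Theorem \ref{thm:BDK} applies.

For $w=(R,a)\in\mathcal U_0$ and $\delta,t\in\C$, put
\[
R_{w,\delta,t}(z)=R(z)+\delta\,\frac{t-R(a)-R'(a)(z-a)}{\delta-(z-a)^2}.
\]
If $\delta\neq0$, then $a$ is a critical point of this map, with value $t$.

\begin{lemma}\label{lem:bubble}
There are a continuous function $\delta_0\colon\mathcal U_0\to(0,\infty)$ and a continuous function $t(w,\delta,z)$, defined for $|\delta|<\delta_0(w)$ and $z\in J(R)$, with the following properties. The function $t$ is holomorphic in $(w,\delta)$ when $z$ follows the motion of $J(R)$. For $\delta\neq0$, the map $f=R_{w,\delta,t(w,\delta,z)}$ has degree $k+2$, and:
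\begin{enumerate}[label=\textup{\roman*.}]
\item there is an embedding $\eta\colon J(R)\to\C$ with $f\circ\eta=\eta\circ R$ and $f(a)=\eta(z)$;
\item every critical point of $f$ other than $a$ is attracted to the continuation of the attracting fixed point of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ range over a small compact neighborhood in $\mathcal U_0$. Let $t$ range over a compact neighborhood of the corresponding Julia sets which omits the points $R(a)$. For small $\delta\neq0$, the perturbation adds simple poles at $a\pm\sqrt\delta$ and vanishes at infinity, so the degree is $k+2$. As $\delta\to0$, the perturbed map tends to $R$ uniformly outside any neighborhood of $a$.

Stability of expanding sets gives embeddings $\eta_{w,\delta,t}$ of $J(R)$ which conjugate $R$ to $R_{w,\delta,t}$. They depend holomorphically on the parameters, and $\eta_{w,0,t}$ is the inclusion for every $t$. By the Cauchy estimates, for small $\delta$ the map $t\mapsto\eta_{w,\delta,t}(z)$ is a contraction of a disc of fixed radius about $z$. Let $t(w,\delta,z)$ be its fixed point. This has the stated regularity and satisfies (i).

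For (ii), consider a convergent sequence of parameters with $\delta\to0$, together with critical points $c\neq a$ which converge to some $c_\infty$. If $c_\infty\neq a$, then $c_\infty$ is critical for $R$, so $f(c)$ tends to a critical value of $R$.

If $c_\infty=a$, use the coordinate $u=(z-a)/\sqrt\delta$. In this coordinate the maps converge, locally uniformly on $\C$ in the spherical metric, to
\[
u\mapsto R(a)+\frac{t-R(a)}{1-u^2}.
\]
The only finite critical point of this limit is $u=0$, and it is simple. By Hurwitz's theorem, it is accounted for by $a$. Hence $u(c)\to\infty$, and the defining formula gives $f(c)\to R(a)$.

So for small $\delta$, each value $f(c)$ is close to $R(a)$ or to a critical value of $R$. The $R$-orbits of these points stay away from $a$ and converge to the attracting fixed point. This proves (ii).

The locally defined functions $t$ agree for small $\delta$ by uniqueness, and hence on overlaps by the identity theorem in $\delta$. A partition of unity supplies $\delta_0$.
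\end{proof}

The manifold $\{(w,\delta):0<|\delta|<\delta_0(w)\}$ is connected, and its projection to $\mathcal U_0$ has a section. Let $\Lambda$ be its universal cover. For $\lambda\in\Lambda$ lying over $(w,\delta)$, the motion of the Julia set gives a conjugacy $\iota_\lambda\colon\Sigma_k\to J(R)$. For $x\in\Sigma_k$, put
\[
f_{\lambda,x}=R_{w,\delta,t(w,\delta,\iota_\lambda(x))}\in\Rat_{k+2}.
\]
This map is continuous in $(\lambda,x)$ and holomorphic in $\lambda$. Since the monodromy is surjective, for each $\gamma\in\Aut(\Sigma_k)$ there is a deck transformation $g$ of $\Lambda$ such that
\begin{equation}\label{eq:deck}
f_{\lambda,\gamma x}=f_{g\lambda,x}\qquad\text{for all }\lambda\text{ and }x.
\end{equation}

\subsection{The reduction}

\begin{lemma}\label{lem:generic}
For each $x\in X_k$, there is a dense open subset of $\Lambda$ on which all the maps $f_{\lambda,x}$ are quasiconformally conjugate.
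\end{lemma}

\begin{proof}
Write $f_\lambda=f_{\lambda,x}$, and write $p_\lambda$ for its attracting fixed point. The multiplier of $p_\lambda$ is not identically zero. Indeed, it tends to the multiplier for $R$ as $\delta\to0$, and a generic $R\in\Rat_k$ has no superattracting fixed point.

Remove from $\Lambda$ the parameters at which this multiplier vanishes or the number of distinct critical points is not maximal. They form a proper analytic subset, so what remains is connected, open and dense. On its universal cover, label the critical points holomorphically.

Call a point of this cover \emph{generic} if every relation $f^m(c_i)=f^n(c_j)$ which holds there holds identically. The other points form a countable union of proper analytic subsets. So the generic points are dense. They also form a path connected set, because in a coordinate ball the complex line through two of them contains only countably many non-generic points. By Theorem \ref{thm:MS}, it now suffices to show that no new relations appear near a generic point $\lambda_0$.

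For every $\lambda$, the orbit of $f_\lambda(a)$ is dense in an invariant Cantor set. So $a$ takes part in no nontrivial relation. For the other critical points, choose a disc $V$ about $p_{\lambda_0}$ and an integer $N$ such that, for all $\lambda$ near $\lambda_0$, the map $f_\lambda$ embeds $V$ compactly in itself and $f_\lambda^N(c_i)\in V$ for all $i$.

Consider a relation $f^m(c_i)=f^n(c_j)$ with $m\leq n$. By injectivity on $V$, we may assume that $m\leq N$. If $f_{\lambda_0}^m(c_i)\neq p_{\lambda_0}$, then near $\lambda_0$ the relation can hold only for bounded $n$. If $f_{\lambda_0}^m(c_i)=p_{\lambda_0}$, then $f_\lambda^m(c_i)=p_\lambda$ identically, since $\lambda_0$ is generic. In that case, injectivity on $V$ lets us assume that $n\leq N$. So only finitely many relations need to be considered. Each of them either holds identically, or fails at $\lambda_0$ and therefore nearby.
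\end{proof}

\begin{proof}[Proof of Theorem C]
Quasiconformal conjugacy is an $F_\sigma$ relation on $\Rat_{k+2}$, by compactness of normalized quasiconformal maps. Fix a dense sequence $(\lambda_n)$ in $\Lambda$. For $x\in X_k$, let $n(x)$ be the least $n$ such that $f_{\lambda_n,x}$ is quasiconformally conjugate to $f_{\lambda,x}$ for comeager many $\lambda$. Such an $n$ exists by Lemma \ref{lem:generic}. The function $n(x)$ is Borel, because category quantifiers preserve Borel sets \cite[16.1]{Ke}. Put $f_x=f_{\lambda_{n(x)},x}$.

Suppose that $y=\gamma x$. By \eqref{eq:deck}, for comeager many $\lambda$ the map $f_{\lambda,y}=f_{g\lambda,x}$ is quasiconformally conjugate to both $f_y$ and $f_x$. Thus (i) implies (ii), which implies (iii).

Suppose that $h$ conjugates $f_x$ to $f_y$. By Lemma \ref{lem:bubble}, each of these maps has exactly one critical point whose orbit does not converge. The corresponding critical values are $e(x)$ and $e'(y)$, where $e$ and $e'$ are embeddings of $\Sigma_k$ which conjugate the shift to $f_x$ and $f_y$, respectively. So $h(e(x))=e'(y)$. Taking orbit closures, $h$ maps $e[\Sigma_k]$ onto $e'[\Sigma_k]$. Then $(e')^{-1}\circ h\circ e$ is an automorphism of $\Sigma_k$ which sends $x$ to $y$.
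\end{proof}

\subsection{Automorphisms of the shift}
The group $\Aut(\Sigma_k)$ is countable. It acts freely on $X_k$, since an automorphism which fixes a point fixes its orbit closure. It preserves the uniform Bernoulli measure, which is the unique measure of maximal entropy, and $X_k$ is conull. The involutions below are marker automorphisms of the kind studied in \cite{BFK}.

\begin{proof}[Proof of Theorem D]
Let $k=d-2\geq3$. For $i\in\{0,1,2\}$, let $\alpha_i$ exchange the two letters of $\{0,1,2\}\setminus\{i\}$ at every position which is immediately followed by the letter $i$. Each $\alpha_i$ is an involution in $\Aut(\Sigma_k)$.

We check that these involutions generate $\Z/2*\Z/2*\Z/2$. Suppose that two sequences in $\{0,1,2\}^\N$ first differ at position $n\geq1$, that one of them has the letter $i$ there, and that their letter at position $n-1$ is not $i$. Then their images under $\alpha_i$ first differ at position $n-1$, where they carry the two letters other than $i$.

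Now take a reduced word $\alpha_{i_m}\cdots\alpha_{i_1}$ with $m\geq1$. Start with two sequences which differ only at position $m$, where one of them has the letter $i_1$. Choose their common letters at positions $m-1,\dots,0$ in turn, so that the observation applies at each step. This is possible because, under any word in the $\alpha_i$, the new letter at a position is a bijective function of the old one once the later letters are fixed. The final images differ at position $0$, so the word is not the identity.

Thus $\Aut(\Sigma_k)$ is not amenable, and its orbit relation on $X_k$ is not hyperfinite. By Theorem C and Section \ref{sub:dst}, this proves the assertion for $d\geq5$.

Now let $k\geq4$. For $m\geq1$, let $\sigma_m$ exchange $0$ and $1$ at every position which is immediately followed by at least $m$ consecutive $3$'s. The $\sigma_m$ generate an infinite abelian group $A$. Let $A_i$ be the group generated by $A$ and $\alpha_iA\alpha_i$.

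An element of $A_i$ preserves the positions of the $3$'s, and changes only the two letters which precede each maximal block of $3$'s. It does so by a permutation of two-letter words that depends only on the length of the block. So $A_i$ embeds in a power of a finite group, and is locally finite. Hence so is $\langle A,\alpha_i\rangle$, in which $A_i$ has index at most $2$.

The orbit relation of $\Gamma=\langle A,\alpha_0,\alpha_1,\alpha_2\rangle$ on $X_k$ is therefore generated by three hyperfinite subrelations, each containing the orbit relation of $A$. So it has cost $1$. If it were treeable, it would be hyperfinite almost everywhere, and $\Gamma$ would be amenable, which it is not. Hence the orbit relation of $\Aut(\Sigma_k)$ on $X_k$ is not treeable, and Theorem C completes the proof.
\end{proof}

\section{Further questions}\label{sec:questions}

The symmetries behind Theorem A are abelian, so the proof does not give a reduction of arbitrary isomorphism relations.

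\begin{question}
Is isomorphism of countable graphs Borel reducible to topological conjugacy of entire functions?
\end{question}

Those symmetries also depend on multiply connected wandering domains, which do not occur when the set of singular values is bounded.

\begin{question}
Is topological conjugacy Borel on the class of entire functions with bounded singular set?
\end{question}

Finally, Theorem D gives only lower bounds, and it says nothing about degrees $2$, $3$ and $4$.

\begin{question}
Is topological conjugacy on $\Rat_d$ Borel? What is the least $d$ for which it is not Borel reducible to a hyperfinite equivalence relation?
\end{question}

\end{document}
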